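\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}
\def\ep{\varepsilon}
\def\dv{{\rm div}\,}
\def\R{\mathbb{R}}
\def\pf{\noindent{\bf Proof:} }
\def\qed{\hfill$\Box$\medskip}
\def\step#1{\medskip\noindent\underline{#1}\par\nopagebreak}

\begin{document}
\title{\Large\bf Global weak and classical solutions to the Busenberg--Travis
system with nonlinear Brinkman law}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract:} We study the Busenberg--Travis system for $n$ species in a
bounded domain of $\R^d$, where the velocities obey Brinkman's law with no-slip
boundary conditions and the pressures are $p_i=\sum_ja_{ij}u_j^\beta$ with a
positive definite matrix $(a_{ij})$. Hirvonen--J\"ungel \cite{HJ} left global
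existence open for $d\ge3$ and $\frac1d\le\beta\le\frac{2d}{d+2}$. We settle this
problem in three dimensions: for every $\beta>0$ and all bounded nonnegative data
there is a global weak solution, which becomes smooth after a finite time and
tends exponentially to a constant state. For $d\ge4$ the open range is reduced to
$\frac2d\le\beta<1-\frac1d$. Uniformly bounded classical solutions are obtained
for all $\beta>0$ in two dimensions, for all $\beta>0$ and two competing species
in three dimensions, and for $\beta<\frac2d$ in any dimension. The limit from
Brinkman's law to Darcy's law is justified for $\beta>1-\frac1d$. The main tool is
an $L^q$ coercivity estimate, with $q>2$, for the map from the pressure to the
divergence of the velocity.

\medskip
{\bf Key Words:} cross-diffusion, Brinkman law, global existence, large data,
effective flux, localization limit

\section{Introduction}

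This paper concerns the nonlocal cross-diffusion system
\begin{equation}\label{BT}
\left\{\begin{array}{l}
\partial_tu_i-\sigma_i\Delta u_i+\dv(u_iv_i)=0,\\[1mm]
-\ep\Delta v_i+v_i=-\nabla p_i(u),
\end{array}\right.\qquad x\in\Omega,\ t>0,\ i=1,\dots,n,
\end{equation}
for the densities $u_i\ge0$ and the velocities $v_i\in\R^d$ of $n$ populations.
The set $\Omega\subset\R^d$, $d\ge2$, is a smooth bounded connected domain, and
$\sigma_i$ and $\ep$ are positive constants. The pressures are
\begin{equation}\label{press}
p_i(u)=\sum_{j=1}^na_{ij}u_j^\beta,\qquad\beta>0,
\end{equation}
where the real matrix $A=(a_{ij})$ satisfies, for some $\alpha>0$,
\begin{equation}\label{pd}
\xi\cdot A\xi\ge\alpha|\xi|^2\qquad\mbox{for all }\xi\in\R^n.
\end{equation}
It need not be symmetric, and its off-diagonal entries may have either sign. The
boundary and initial conditions are
\begin{equation}\label{bc}
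\partial_\nu u_i=0,\quad v_i=0\quad\mbox{on }\partial\Omega,\qquad
u_i|_{t=0}=u_i^0,\quad 0\le u_i^0\in L^\infty(\Omega).
\end{equation}

For $\ep=0$ the velocities follow Darcy's law. This model of populations that
avoid crowding goes back to Busenberg--Travis \cite{BT}; see \cite{BGHP} for
segregated solutions and \cite{CDJ} for a derivation from interacting particles.
Grindrod \cite{Gri} introduced the viscous term $\ep\Delta v_i$. For linear
pressures, $\beta=1$, J\"ungel--Vetter--Zurek \cite{JVZ} constructed global weak
solutions and proved their boundedness in one space dimension.

Nonlinear pressures were first treated by Hirvonen--J\"ungel \cite{HJ}, by means of
the Tsallis entropy. They obtained bounded solutions for $\beta<\frac1d$, weak
solutions for $\max\{1,\frac{2d}{d+2}\}<\beta<2$, and very weak solutions for
$\beta\ge2$. For $d=2$ they also treated $\frac12\le\beta<1$, under an additional
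hypothesis on a higher order elliptic problem and with a weaker notion of solution
at $\beta=\frac12$. They left open the range
\begin{equation}\label{gap}
d\ge3,\qquad \frac1d\le\beta\le\frac{2d}{d+2},
\end{equation}
apart from the linear case $\beta=1$. They also raised the question whether bounded
solutions exist in several space dimensions, where their result covers
$\beta<\frac1d$ only. Their localization limit $\ep\to0$ requires $\beta>1$ if
$d=2$ and $\beta\ge2$ if $d\ge3$.

Here we close the gap \eqref{gap} for $d=3$ and narrow it for $d\ge4$. We answer the
boundedness question for all exponents in the plane, and for all exponents and two
competing species in space. We also extend the localization limit to
$\beta>1-\frac1d$.

The main issue is the integrability of the densities. The idea is to read
$\ep\,\dv v_i$ as the pressure $p_i$ plus an effective flux, so that the term
$u_i\,\dv v_i$ damps large densities. This idea comes from the theory of
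compressible viscous fluids (Hoff \cite{Ho}, Lions \cite{Li}), and a similar
structure is used for Brinkman models of tumours in the whole space \cite{PV}.
There are two obstacles in our setting. The pressures $p_i$ have no sign, and at a
no-slip wall the effective flux is as large and as rough as the pressure itself.
We therefore work with the full operator $(u_j^\beta)_j\mapsto(\dv v_i)_i$. It is
coercive on $L^2$ modulo constants. By the interpolation argument of Meyers
\cite{Me} and Gr\"oger \cite{Gro} it remains coercive on $L^q$ for some $q>2$, and
this yields a second, stronger entropy estimate. The gain suffices for boundedness
when $d=2$, much as an $L^{2+\delta}$ bound does for quadratic reaction--diffusion
systems \cite{CDF}. Boundedness for $d=3$ requires $q>\frac52$. To reach this
exponent we identify the effective flux at a flat wall as $-\frac12$ times an
orthogonal projection of the pressure, and we combine this fact with the sharp
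bound for second order Riesz transforms.

Put $Q_T=\Omega\times(0,T)$. We call $(u,v)$ a {\it global weak solution} if, for all
$T>0$,
$$
0\le u_i\in L^1(0,T;W^{1,1}),\quad u_i^\beta\in L^2(Q_T),\quad
v_i\in L^2(0,T;H^1_0),\quad u_iv_i\in L^1(Q_T),
$$
the second equation of \eqref{BT} holds in distributions, and
$$
\int_0^\infty\!\!\int_\Omega\big[u_i\partial_t\phi+(u_iv_i-\sigma_i\nabla u_i)\cdot
\nabla\phi\big]dxdt+\int_\Omega u_i^0\phi(0)dx=0
$$
for all $\phi\in C^1_c(\overline\Omega\times[0,\infty))$. Such a pair is a weak
solution in the sense of \cite{HJ}. It conserves the mean values
$\bar u_i=|\Omega|^{-1}\int_\Omega u_i^0dx$. For $s>0$ define the nonnegative convex
functions
$$
h_s(y)=\frac{y^s-sy+s-1}{s-1}\quad(s\ne1),\qquad h_1(y)=y\log y-y+1.
$$
Conditions \eqref{press}--\eqref{bc} are assumed in all three theorems below.

\begin{Theorem}\label{T1}
Let $d\le3$ and $\beta>0$, or let $d\ge4$ and
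$\beta\in(0,\frac2d)\cup[1-\frac1d,\infty)$. Then \eqref{BT}--\eqref{bc} has a global
weak solution such that, for some $q>2$, $r>1$ and all $T>0$,
\begin{equation}\label{reg}
u_i^\beta\in L^q(Q_T),\qquad v_i\in L^q(0,T;W_0^{1,q}),\qquad
\nabla u_i,\ u_iv_i\in L^r(Q_T).
\end{equation}
With $z_j$ defined by $v_i=\sum_ja_{ij}z_j$, it satisfies, for almost all $t>0$,
\begin{equation}\label{ent}
\sum_i\int_\Omega h_\beta(u_i(t))dx+\alpha\sum_j\int_0^t\!\!\int_\Omega
(\ep|\nabla z_j|^2+|z_j|^2)dxd\tau\le\sum_i\int_\Omega h_\beta(u_i^0)dx.
\end{equation}
If $d\le3$, there are $T_0,C,\lambda>0$ such that this solution is smooth on
$\overline\Omega\times(T_0,\infty)$ and
\begin{equation}\label{decay}
\|u(t)-\bar u\|_{L^\infty(\Omega)}\le Ce^{-\lambda t}\qquad\mbox{for }t>T_0.
\end{equation}
\end{Theorem}

In the following cases no singularity occurs at any time.

\begin{Theorem}\label{T2}
Assume one of the conditions
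\begin{itemize}
\item[(i)] $d=2$ and $\beta>0$;
\item[(ii)] $d\ge3$ and $0<\beta<\frac2d$;
\item[(iii)] $d=3$, $\beta>0$, $n\le2$ and $a_{ij}\ge0$ for all $i,j$.
\end{itemize}
Then there is a global weak solution which is bounded on $\Omega\times(0,\infty)$,
is smooth on $\overline\Omega\times(0,\infty)$, and satisfies \eqref{decay} with
$T_0=0$. If $\beta\ge1$, or if all $u_i^0$ are bounded away from zero, it is the only
weak solution that is bounded on every $Q_T$.
\end{Theorem}

\begin{Theorem}\label{T3}
Let $d\ge2$ and $\beta>1-\frac1d$. For $0<\ep\le1$ let $(u^\ep,v^\ep)$ be global weak
solutions with the same initial data, satisfying \eqref{ent}. Then there is $r>1$
such that, along a sequence $\ep\to0$ and for all $T>0$,
$$
u^\ep\to u\ \mbox{ in }L^r(Q_T),\qquad
v_i^\ep\rightharpoonup-\nabla p_i(u)\ \mbox{ in }L^2(Q_T).
$$
The limit satisfies $u_i^\beta\in L^2(0,T;H^1)$ and
$\nabla u_i,\,u_i\nabla p_i(u)\in L^r(Q_T)$. It is a weak solution of
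$\partial_tu_i=\dv(\sigma_i\nabla u_i+u_i\nabla p_i(u))$ with no-flux boundary
conditions and initial value $u^0$.
\end{Theorem}

\begin{Remark}
For $d\ge4$ our result is partial: in general we do not obtain weak solutions for
$\frac2d\le\beta<1-\frac1d$. The proof works whenever the condition $(C_q)$ of
Section 2 holds with $q>2$ and $(q-1)\beta>1-\frac1d$. By Lemma \ref{L35}, this
covers all $\beta\ge\frac12$ when $d=4$, $n\le2$ and $a_{ij}\ge0$, so no gap remains
in that case. For $d=3$, $\beta\ge\frac23$ and a general matrix $A$, boundedness
before the time $T_0$ remains open.
\end{Remark}

\begin{Remark}
Theorem \ref{T1} removes the additional elliptic hypothesis of \cite{HJ} for $d=2$.
For $\beta\ge2$ it gives weak solutions in place of very weak ones.
\end{Remark}

Section 2 introduces the operators, the linear estimates and an approximate
problem. Section 3 contains the estimates for the approximate solutions, and the
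theorems are deduced in Section 4.

\vskip2mm
\noindent\emph{Notations.} The $L^p$ norm is $\|\cdot\|_p$, with
$\|w\|_p^p=\sum_i\|w_i\|_p^p$ for $w=(w_1,\dots,w_n)$, and $p'=p/(p-1)$. Unmarked
integrals are over $\Omega$, and $\langle f\rangle$ is the mean value of $f$.
Positive constants $c,C$ may depend on $\Omega,A,\sigma_i,\beta,u^0$, on the
exponents involved and, except in the proof of Theorem \ref{T3}, on $\ep$. They do
not depend on time or on the truncation level $N$ introduced below. Constants $C_T$
may also depend on $T$.

\section{Preliminaries}

For $f\in L^p(\Omega)$, $1<p<\infty$, let $Lf\in W_0^{1,p}(\Omega)^d$ be the solution
$z$ of $-\ep\Delta z+z=-\nabla f$, and set
$$
Sf=\ep\,\dv Lf.
$$
Thus $v_i=Lp_i$, and the effective flux is $\ep\,\dv v_i-p_i=(S-I)p_i$. Both
operators annihilate constants, and $\langle Sf\rangle=0$. Write
$(y,z)_\ep=\int(\ep\nabla y:\nabla z+y\cdot z)dx$ and $|z|_\ep^2=(z,z)_\ep$. Testing
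the equation for $Lg$ with $Lf$ gives $\int gSf\,dx=\ep(Lg,Lf)_\ep$. Hence, by
\eqref{pd},
\begin{equation}\label{pos}
\sum_{i,j}a_{ij}\int w_iSw_j\,dx\ge\ep\alpha\sum_j|Lw_j|_\ep^2,\qquad
w\in L^2(\Omega)^n.
\end{equation}
We say that $A$ satisfies {\it condition $(C_q)$} if there are positive constants
$\gamma_1,\dots,\gamma_n,c,C$ such that
\begin{equation}\label{Cq}
\sum_{i,j}\gamma_ia_{ij}\int w_i^{q-1}Sw_j\,dx\ge c\|w\|_q^q-C\|w\|_1^q
\end{equation}
for all $w\in L^q(\Omega)^n$ with nonnegative components.

The next three lemmas are known.

\begin{Lemma}\label{L21}
\begin{itemize}
\item[(1)] For $1<p<\infty$, $\|Lf\|_{W^{1,p}}\le C\|f\|_p$.
\item[(2)] For $f\in L^2(\Omega)$,
$\|f-\langle f\rangle\|_2\le C(\Omega)\|\nabla f\|_{H^{-1}}$. In particular,
$\|f-\langle f\rangle\|_2\le C|Lf|_\ep$.
\item[(3)] For $z\in L^2(\Omega)^d$, the problem $-\Delta U+\nabla P=z$, $\dv U=0$ has
a solution with $U\in H_0^1$, $\langle P\rangle=0$ and
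$\|P\|_{H^1}\le C(\Omega)\|z\|_2$.
\end{itemize}
\end{Lemma}
\pf Part (1) is the $W^{1,p}$ estimate for the Dirichlet problem. Parts (2) and (3)
are the inequality of Ne\v cas and the estimate of Cattabriga; see \cite{Ga}. \qed

\begin{Lemma}\label{L22}
Let $\sigma>0$, $y_0\in L^\infty(\Omega)$ and $G\in L^r(Q_T)^d$, $1<r\le2$. The problem
$$
\partial_ty-\sigma\Delta y+\dv G=0,\qquad(\sigma\nabla y-G)\cdot\nu=0,\qquad y(0)=y_0
$$
has exactly one weak solution in $L^1(0,T;W^{1,1})$, and the following hold.
\begin{itemize}
\item[(1)] $\|y\|_{L^r(0,T;W^{1,r})}+\|\partial_ty\|_{L^r(0,T;(W^{1,r'})^*)}
\le C_T(\|y_0\|_2+\|G\|_{L^r(Q_T)})$.
\item[(2)] The Neumann heat semigroup satisfies
$\|e^{\sigma t\Delta}f\|_\infty\le\min\{\|f\|_\infty,Ct^{-d/2}\|f\|_1\}$ for
$0<t\le1$. If $d<\rho<\infty$ and $0<t-t_1\le1$, then
\begin{equation}\label{duh}
\|y(t)-e^{\sigma(t-t_1)\Delta}y(t_1)\|_\infty\le
C\int_{t_1}^t(t-\tau)^{-\frac12-\frac d{2\rho}}\|G(\tau)\|_\rho\,d\tau.
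\end{equation}
\end{itemize}
\end{Lemma}
\pf Uniqueness follows by testing with Neumann eigenfunctions. Part (1) is the
maximal $L^r$ regularity of the Neumann Laplacian, combined with the fact that
$(I-\Delta)^{1/2}$ has domain $W^{1,p}$ in $L^p$ for $1<p<\infty$. Part (2) follows
from Duhamel's formula and the semigroup estimates in \cite[Lemma 1.3]{Wi}, the
bound for $\nabla e^{t\Delta}:L^1\to L^{\rho'}$ being used in dual form. \qed

\begin{Lemma}\label{L23}
Write $\xi=(\xi',\xi_d)$. For $2\le p<\infty$, the Fourier multiplier $\mathcal M$
with symbol $(|\xi'|^2-\xi_d^2)/|\xi|^2$ has norm at most $p-1$ on $L^p(\R^d)$.
\end{Lemma}
\pf See \cite{VN} for $d=2$ and \cite{BM,GMS} for general $d$. \qed

We use an approximation which truncates the pressure and the mobility together.
For $N\ge\max\{1,\|u^0\|_\infty\}$ put $m_N(y)=(N-|y-N|)_+$ and consider
\begin{equation}\label{app}
\left\{\begin{array}{l}
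\partial_tu_i-\sigma_i\Delta u_i+\dv(m_N(u_i)v_i)=0,\\[1mm]
v_i=\sum_ja_{ij}Lw_j,\qquad w_j=\min\{(u_j)_+,N\}^\beta,
\end{array}\right.
\end{equation}
with the conditions \eqref{bc}. A solution with $0\le u_i\le N$ solves \eqref{BT}.

\begin{Lemma}\label{L24}
Problem \eqref{app} has a global solution with
$u_i\in L^2(0,T;H^1)\cap H^1(0,T;(H^1)^*)$ for all $T$. It satisfies
\begin{equation}\label{comp}
0\le u_i\le2N,\qquad\langle u_i\rangle=\bar u_i,\qquad0\le m_N(u_i)\le u_i,\qquad
2^{-\beta}u_i^\beta\le w_i\le u_i^\beta.
\end{equation}
\end{Lemma}
\pf Given $\tilde u\in L^2(Q_1)^n$, form $\tilde w$, $\tilde v$ and
$G_i=m_N(\tilde u_i)\tilde v_i$. By Lemma \ref{L21}(1), $G_i$ is bounded in
$L^\infty(Q_1)$ independently of $\tilde u$, and it depends continuously on
$\tilde u$ in $L^2(Q_1)$. Let $u_i$ be the solution from Lemma \ref{L22} with $r=2$.
By the Aubin--Lions lemma, $\tilde u\mapsto u$ is a continuous map of $L^2(Q_1)^n$
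with relatively compact range. Schauder's theorem gives a fixed point. Since $m_N$
vanishes outside $(0,2N)$, the test functions $\min\{u_i,0\}$ and $(u_i-2N)_+$ show
that $0\le u_i\le2N$. The rest of \eqref{comp} follows at once. The construction can
then be repeated on $[1,2]$, $[2,3]$, and so on. \qed

\section{A priori estimates}

Except in Step 2, $(u,v,w)$ denotes a solution given by Lemma \ref{L24}.

\step{Step 1. Entropy estimates:}

Let $\Phi_s$ be the function which equals $h_s$ on $[0,N]$ and is continued by its
tangent line for $y\ge N$. For $0\le y\le2N$ we have $y\le2\min\{y,N\}$ and
$h_s(\min\{y,N\})\le\Phi_s(y)\le h_s(y)$. Therefore, on this interval,
\begin{equation}\label{Phi}
y^s\le C(1+\Phi_s(y))\quad(s>0),\qquad\Phi_s(y)\le C(1+y^s)\quad(s>1).
\end{equation}

\begin{Lemma}\label{L31}
For $q>1$ and $s=(q-1)\beta$,
\begin{equation}\label{id}
\frac d{dt}\int\Phi_s(u_i)dx+\frac{4\sigma_i}s\int|\nabla w_i^{\frac{q-1}2}|^2dx
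+\frac1\ep\sum_ja_{ij}\int w_i^{q-1}Sw_j\,dx=0.
\end{equation}
\end{Lemma}
\pf For $0<\kappa<1$ let $\Phi$ be the $C^1$ function which equals $h_s$ on
$[\kappa,N]$ and is affine on each side of this interval. Then
$\Phi''(y)=sy^{s-2}{\bf1}_{(\kappa,N)}(y)$, so $\Phi'(u_i)$ is an admissible test
function. With $y_i=\max\{\kappa,\min\{u_i,N\}\}$ we have
$m_N(u_i)\nabla\Phi'(u_i)=\nabla y_i^s$. Since $v_i$ vanishes on the boundary,
$$
\frac d{dt}\int\Phi(u_i)dx+\frac{4\sigma_i}s\int|\nabla y_i^{s/2}|^2dx
=-\int y_i^s\,\dv v_i\,dx.
$$
Integrate in time and let $\kappa\to0$. The second term converges by monotone
convergence. The others converge because $0\le\Phi_s-\Phi\le\kappa^s$ and
$0\le y_i^s-w_i^{q-1}\le\kappa^s$. \qed

The case $q=2$ is the Tsallis entropy estimate of \cite{HJ}. Set
$$
E(t)=\sum_i\int\big(\Phi_\beta(u_i)-\Phi_\beta(\bar u_i)\big)dx\ge0,\qquad
X(t)=\sum_i\|w_i-\langle w_i\rangle\|_2^2.
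$$

\begin{Lemma}\label{L32}
We have
\begin{equation}\label{E}
E'+\alpha\sum_j|Lw_j|_\ep^2\le0,\qquad E'+cX\le0,\qquad
\sup_{t\ge0}\|w(t)\|_1\le C.
\end{equation}
\end{Lemma}
\pf Sum \eqref{id} with $q=2$ and use \eqref{pos}. The second inequality then follows
from Lemma \ref{L21}(2), and the third from $E(t)\le E(0)$ and \eqref{Phi}. \qed

\step{Step 2. Coercivity in $L^q$:}

\begin{Lemma}\label{L33}
There is $q>2$, depending only on $\Omega$, $\ep$ and $A$, such that $(C_q)$ holds.
\end{Lemma}
\pf Put $(\mathcal Tw)_i=\sum_ja_{ij}Sw_j+\langle w_i\rangle$. This operator is bounded
on $L^p(\Omega)^n=L^p(\Omega\times\{1,\dots,n\})$ for $1<p<\infty$. By \eqref{pos} and
Lemma \ref{L21}(2), $\int w\cdot\mathcal Tw\,dx\ge c\|w\|_2^2$. Hence
$\|I-\theta\mathcal T\|_{L^2\to L^2}<1$ for some small $\theta>0$. By the
Riesz--Thorin theorem between $L^2$ and $L^4$, we have
$k:=\|I-\theta\mathcal T\|_{L^q\to L^q}<1$ if $q>2$ is close to $2$. For $w\ge0$,
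H\"older's inequality gives
$$
\theta\sum_i\int w_i^{q-1}(\mathcal Tw)_i\,dx
=\|w\|_q^q-\sum_i\int w_i^{q-1}(w-\theta\mathcal Tw)_i\,dx\ge(1-k)\|w\|_q^q.
$$
The mean values contribute at most $C\|w\|_q^{q-1}\|w\|_1$ to the left side. Young's
inequality now yields \eqref{Cq} with $\gamma_i=1$. \qed

To pass the exponent $\frac52$ we need a numerical bound on the effective flux.

\begin{Lemma}\label{L34}
If $q>\frac52$ is close enough to $\frac52$, then
\begin{equation}\label{58}
\Big\|Sf-\frac34f\Big\|_q\le\frac58\|f\|_q+C\|f\|_1,\qquad f\in L^q(\Omega).
\end{equation}
\end{Lemma}
\pf {\it The half-space.} Let $f\in C_c^\infty(\R^d_+)$ be extended by zero, and let
$f^*(x',x_d)=f(x',-x_d)$. The field with components
$$
V^f_j=\partial_j\Delta^{-1}(f-f^*)\quad(j<d),\qquad
V^f_d=\partial_d\Delta^{-1}(f+f^*)
$$
is odd in $x_d$. So it vanishes on $\{x_d=0\}$, and in $\R^d_+$ it satisfies
$$
\Delta V^f=\nabla f,\qquad\dv V^f=f-Hf,\qquad Hf:=(\mathcal Mf^*)|_{\R^d_+}.
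$$
The symbol of $\mathcal M$ is $2|\xi'|^2/|\xi|^2-1$. Taking the Fourier transform in
$x'$ only, we find
$$
\widehat{Hf}(\xi',x_d)=|\xi'|\int_0^\infty e^{-|\xi'|(x_d+y)}\hat f(\xi',y)\,dy.
$$
For fixed $\xi'\ne0$, the operator $2H$ is thus the orthogonal projection of
$L^2(0,\infty)$ onto the span of $e^{-|\xi'|x_d}$. Hence $H-\frac14I$ has norm
$\frac14$ on $L^2(\R^d_+)$. By Lemma \ref{L23}, its norm on $L^6(\R^d_+)$ is at most
$\frac{21}4$. Since $\frac25=\frac7{10}\cdot\frac12+\frac3{10}\cdot\frac16$, the
Riesz--Thorin bound on $L^{5/2}$ is $\frac14\,21^{3/10}$. This is less than
$\frac58$, because $21^3=9261<9536<(\frac52)^{10}$. The bound is continuous in the
exponent, so
$$
\Lambda:=\Big\|H-\frac14I\Big\|_{L^q\to L^q}<\frac58
$$
for $q$ close to $\frac52$.

Let $\|g\|_{-1,q}$ be the supremum of $\langle g,\phi\rangle$ over all
$\phi\in C_c^\infty(\R^d_+)$ with $\|\nabla\phi\|_{q'}\le1$. Odd reflection and the
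Calder\'on--Zygmund inequality give $\|\nabla W\|_q\le C\|\Delta W\|_{-1,q}$ whenever
$\nabla W\in L^q(\R^d_+)$ and $W$ has zero trace. Apply this to $W=V-V^f$. By density
we obtain, for all $V\in W_0^{1,q}(\R^d_+)^d$ and $f\in L^q(\R^d_+)$,
\begin{equation}\label{half}
\Big\|\dv V-\frac34f\Big\|_q\le\Lambda\|f\|_q+C(d,q)\|\Delta V-\nabla f\|_{-1,q}.
\end{equation}

{\it Localization.} Now let $f\in L^q(\Omega)$ and $V=\ep Lf$, so that $Sf=\dv V$ and
$\Delta V=\nabla f+\ep^{-1}V$. Fix $0<\eta<1$. Cover $\overline\Omega$ by finitely
many balls $B_k$ such that, after a rigid motion,
$\Omega\cap B_k=\{x_d>\psi_k(x')\}\cap B_k$ with $\psi_k$ smooth on $\R^{d-1}$ and
$|\nabla\psi_k|\le\eta$. For interior balls $\psi_k$ is a constant. Choose
$0\le\chi_k\in C_c^2(B_k)$ with $\sum_k\chi_k^q=1$ on $\Omega$. Then
$$
\Delta(\chi_kV)-\nabla(\chi_kf)=g_k:=\ep^{-1}\chi_kV+2(\nabla\chi_k\cdot\nabla)V
+V\Delta\chi_k-f\nabla\chi_k.
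$$
Let a tilde denote the change of variables $y=(x',x_d-\psi_k(x'))$. It preserves
volume, and its differential is within $\eta$ of the identity. The weak form of the
last equation therefore gives
$$
\|\Delta\widetilde{\chi_kV}-\nabla\widetilde{\chi_kf}\|_{-1,q}\le
C\eta\big(\|\nabla(\chi_kV)\|_q+\|\chi_kf\|_q\big)+\|\tilde g_k\|_{-1,q}.
$$
Put $R(f)=\|V\|_q+\sum_k\|\tilde g_k\|_{-1,q}$. Using \eqref{half} and returning to the
variable $x$, we get
$$
\Big\|\chi_k\Big(Sf-\frac34f\Big)\Big\|_q\le(\Lambda+C\eta)\|\chi_kf\|_q
+C\eta\|\chi_k\nabla V\|_q+C_\eta R(f),
$$
with $C$ independent of $\eta$ and $k$. Take the $\ell^q$ norm in $k$ and use Lemma
\ref{L21}(1):
\begin{equation}\label{loc}
\Big\|Sf-\frac34f\Big\|_q\le(\Lambda+C\eta)\|f\|_q+C_\eta R(f).
\end{equation}
Fix $\eta$ with $\Lambda+C\eta<\frac58$.

If $f_l\rightharpoonup0$ in $L^q$, the corresponding fields $V$ tend weakly to zero in
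$W^{1,q}$. The functions $\tilde g_k$ tend weakly to zero in $L^q$ and are supported
in a fixed bounded set. The Poincar\'e inequality and the Rellich theorem then give
$R(f_l)\to0$. A sequence that is bounded in $L^q$ and tends to zero in $L^1$ tends
weakly to zero in $L^q$. Arguing by contradiction, we conclude that
$R(f)\le\delta\|f\|_q+C_\delta\|f\|_1$ for every $\delta>0$. For small $\delta$,
\eqref{loc} becomes \eqref{58}. \qed

\begin{Lemma}\label{L35}
If $n\le2$ and $a_{ij}\ge0$ for all $i,j$, then $(C_q)$ holds for some $q>\frac52$.
\end{Lemma}
\pf Choose $q$ as in Lemma \ref{L34} and so close to $\frac52$ that
$2^{2-q}\ge\frac5{q+5}$. This is possible since $2^{-1/2}>\frac23$. For $f\ge0$,
\eqref{58} gives
\begin{equation}\label{one}
\int f^{q-1}Sf\,dx\ge\frac18\|f\|_q^q-C\|f\|_q^{q-1}\|f\|_1,
\end{equation}
which proves the lemma for $n=1$.

Let $n=2$. Condition $(C_q)$ is unchanged if $A$ is replaced by $D_1AD_2$ with
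positive diagonal matrices $D_1,D_2$: one only has to rescale $\gamma_i$ and $w_i$. By
\eqref{pd}, $a_{11}$, $a_{22}$ and $\det A$ are positive. If $a_{12}a_{21}=0$, we can
bring $A$ arbitrarily close to the identity. Then $(C_q)$ follows from \eqref{one}
and the boundedness of $S$ on $L^q$. Otherwise we may assume
$$
A=(1-b)\begin{pmatrix}1&0\\0&1\end{pmatrix}+b\begin{pmatrix}1&1\\1&1\end{pmatrix},
\qquad0<b<1.
$$
Put $W=w_1+w_2$ and $\Theta=w_1^{q-1}+w_2^{q-1}$. Then $\Theta=\vartheta W^{q-1}$ with
$\frac5{q+5}\le2^{2-q}\le\vartheta\le1$. By Young's inequality and
$\vartheta^{q'}\le\vartheta$,
$$
\|\Theta\|_{q'}\|W\|_q\le\int\Big(\frac\vartheta{q'}+\frac1q\Big)W^qdx
\le\frac65\int\vartheta W^qdx=\frac65\int\Theta W\,dx.
$$
Since $\frac58\cdot\frac65=\frac34$, it follows from \eqref{58} that
$\int\Theta\,SW\,dx\ge-C\|w\|_q^{q-1}\|w\|_1$. Together with \eqref{one}, this gives
$$
\sum_{i,j}a_{ij}\int w_i^{q-1}Sw_j\,dx\ge\frac{1-b}8\|w\|_q^q
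-C\|w\|_q^{q-1}\|w\|_1,
$$
and Young's inequality yields \eqref{Cq}. \qed

\step{Step 3. Density and flux estimates:}

\begin{Lemma}\label{L36}
Suppose that $(C_q)$ holds with $q>2$, and let $m=\max\{q-1,\frac1\beta\}$. Then
\begin{equation}\label{wq}
\sup_{t\ge0}\|w(t)\|_m\le C,\qquad\int_0^T\|w\|_q^q\,dt\le C(1+T).
\end{equation}
\end{Lemma}
\pf Let $s=(q-1)\beta$ and $Y=\sum_i\gamma_i\int\Phi_s(u_i)dx\ge0$. From \eqref{id},
\eqref{Cq} and \eqref{E} we obtain
$$
Y'+c\|w\|_q^q\le C,
$$
which gives the second bound. If $s\le1$, then $m=\frac1\beta$, and the first bound
follows from the conservation of mass. If $s>1$, then \eqref{comp} and \eqref{Phi}
give $Y\le C(1+\|w\|_q^q)$. Thus $Y'+cY\le C$ and $Y\le C$. By \eqref{Phi} again,
$\|w\|_{q-1}\le C$. \qed

\begin{Lemma}\label{L37}
Suppose that $(C_q)$ holds with $2<q<d$ and $(q-1)\beta>1-\frac1d$. Then there is
$r\in(1,2]$ such that $\|u_iv_i\|_{L^r(Q_T)}\le C_T$.
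\end{Lemma}
\pf Choose $\tau<q-1$ with $1-\frac1d<\tau\beta\le1$, and define $r_1$ by
$$
\frac1{r_1}=(1-\tau\beta)+\frac\tau q+\Big(\frac1q-\frac1d\Big)<\frac{\tau+1}q<1.
$$
By \eqref{comp}, $u_i\le2u_i^{1-\tau\beta}w_i^\tau$. The H\"older and Sobolev
inequalities and Lemma \ref{L21}(1) give
$$
\|u_iv_i\|_{r_1}\le2\|u_i\|_1^{1-\tau\beta}\|w_i\|_q^\tau\|v_i\|_{\frac{dq}{d-q}}
\le C\|w\|_q^{\tau+1}.
$$
In view of \eqref{wq}, we can take $r=\min\{2,\frac q{\tau+1}\}$. \qed

\step{Step 4. Upper bound of the densities:}

\begin{Lemma}\label{L38}
Suppose that $\|w(t)\|_m\le K$ for $t\ge t_0$, where $m>\frac d2$. Then, with $C_K$
independent of $N$ and $t_0$,
$$
\sup_{t\ge t_0+1}\|u(t)\|_\infty\le C_K,\qquad
\sup_{t\ge t_0}\|u(t)\|_\infty\le C_K+2\|u(t_0)\|_\infty.
$$
\end{Lemma}
\pf We may assume $m<d$. Then $\|v_i\|_\rho\le CK$ with $\rho=\frac{dm}{d-m}>d$, and so
$\|m_N(u_i)v_i\|_\rho\le CK\|u_i\|_\infty$. Put $\mu=\frac12-\frac d{2\rho}>0$. For
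$t_1\ge t_0$ and $0<\delta\le1$, the quantities
$$
Z_0=\sup_{0<t\le\delta}\|u_i(t_1+t)\|_\infty,\qquad
Z_1=\sup_{0<t\le\delta}t^{d/2}\|u_i(t_1+t)\|_\infty
$$
are finite by \eqref{comp}. Lemma \ref{L22}(2), applied on $(t_1,t_1+t)$ and on
$(t_1+\frac t2,t_1+t)$, gives respectively
$$
Z_0\le\|u_i(t_1)\|_\infty+CK\delta^\mu Z_0,\qquad
Z_1\le C\|u_i^0\|_1+CK\delta^\mu Z_1.
$$
Fix $\delta$ with $CK\delta^\mu\le\frac12$. The second inequality bounds
$\|u_i(t)\|_\infty$ for all $t\ge t_0+\delta$. The first, with $t_1=t_0$, covers the
remaining times. \qed

\step{Step 5. Estimates for large times:}

\begin{Lemma}\label{L39}
Suppose that $\beta\ge\frac12$, or that $u$ is bounded uniformly in $t$ and $N$. Then
there is $\lambda>0$ such that, for all large $N$,
\begin{equation}\label{expo}
E(t)+\int_t^\infty X\,d\tau\le Ce^{-\lambda t}.
\end{equation}
\end{Lemma}
\pf By \eqref{E}, it suffices to prove $E\le CX$. Since $E\le C$, we may assume that $X$
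is smaller than a fixed constant. Components with $\bar u_i=0$ vanish identically,
so let $\bar u_i>0$. Put $\ell=\langle w_i\rangle^{1/\beta}$. By \eqref{E},
$\ell\le C$, and we take $N\ge2C$.

We have $\bar u_i\le2\langle w_i^{1/\beta}\rangle$. The right side is at most
$2\langle w_i^2\rangle^{1/(2\beta)}$ if $\beta\ge\frac12$, and at most
$C\langle w_i^2\rangle$ if $\beta<\frac12$ and $u$ is bounded. Thus
$\langle w_i^2\rangle\ge c$. Since
$\ell^{2\beta}\ge\langle w_i^2\rangle-X/|\Omega|$ and $X$ is small, $\ell$ is bounded
below by a positive constant. By convexity and $\Phi_\beta\le h_\beta$,
\begin{align*}
\int\big(\Phi_\beta(u_i)-\Phi_\beta(\bar u_i)\big)dx
&\le\int\big(h_\beta(u_i)-h_\beta(\ell)-h_\beta'(\ell)(u_i-\ell)\big)dx\\
&=\ell^\beta\int h_\beta(u_i/\ell)\,dx.
\end{align*}
The inequality $h_\beta(y)\le C(y^\beta-1)^2$ holds on bounded subsets of $[0,\infty)$,
and on all of $[0,\infty)$ if $\beta\ge\frac12$. Finally, $u_i\le2N$ and
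$\ell\le N/2$ imply $|u_i^\beta-\ell^\beta|\le C|w_i-\ell^\beta|$. Hence the last
integral is at most $CX$. \qed

The next lemma follows Leray's argument for eventual regularity \cite{Le}.

\begin{Lemma}\label{L310}
Let $d=3$ and $\beta>\frac12$. There is $T_1>0$ such that $\|u(t)\|_\infty\le C$ for
all $t\ge T_1$ and all large $N$.
\end{Lemma}
\pf Let $Y=\sum_i\int\Phi_{2\beta}(u_i)dx$. By \eqref{comp} and \eqref{Phi}, $1+Y$ is
comparable to $1+\|w\|_2^2$, and hence to $1+X$ by \eqref{E}. Write
$\hat w_i=w_i-\langle w_i\rangle$. Since $S$ annihilates constants and its range has
mean zero, the Gagliardo--Nirenberg inequality gives
$$
\Big|\int w_i^2Sw_j\,dx\Big|=\Big|\int(\hat w_i^2+2\langle w_i\rangle\hat w_i)
S\hat w_j\,dx\Big|\le CX^{3/4}\|\nabla w\|_2^{3/2}+CX.
$$
From \eqref{id} with $q=3$ and Young's inequality we get
$$
Y'\le C(X+X^3)\le CX(1+Y)^2.
$$
If $T$ is large, \eqref{expo} provides $t_N\in[T,T+1]$ with $X(t_N)\le1$. Then
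$Y(t_N)\le Y_0$, where $Y_0$ is independent of $N$ and $T$. For $t\ge t_N$,
$$
\frac1{1+Y(t)}\ge\frac1{1+Y_0}-C\int_T^\infty X\,d\tau\ge\frac1{2(1+Y_0)},
$$
once $T$ is fixed large enough. Thus $\|w(t)\|_2\le C$ for $t\ge T+1$. Since
$2>\frac32$, Lemma \ref{L38} gives the assertion with $T_1=T+2$. \qed

\section{Proof of main results}

We treat Theorem \ref{T2} first, since its proof is used for Theorem \ref{T1}.

\medskip\noindent{\bf Proof of Theorem \ref{T2}:}

{\it Existence.} Take $q$ from Lemma \ref{L33} in cases (i) and (ii), and from Lemma
\ref{L35} in case (iii). In each case
\begin{equation}\label{sub}
\max\Big\{q-1,\frac1\beta\Big\}>\frac d2.
\end{equation}
Only $(C_q)$ and \eqref{sub} are used below. By Lemmas \ref{L36} and \ref{L38}, the
solutions of \eqref{app} satisfy $\|u(t)\|_\infty\le M$ for all $t\ge0$, with $M$
independent of $N$. For $N>M$ they solve \eqref{BT}, and \eqref{ent} follows from
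\eqref{E}.

{\it Smoothness.} Consider any weak solution which is bounded on an open time
interval. On this interval $v$ is bounded by Lemma \ref{L21}(1). The linear parabolic
theory \cite{LSU} shows that $u$, and hence each $u_i^\beta$, is H\"older continuous up
to $\partial\Omega$, locally in time. The operator $L$ maps
$C^\gamma(\overline\Omega)$ boundedly into $C^{1+\gamma}(\overline\Omega)$ for
$0<\gamma<1$. So $v$ and $\nabla v$ are H\"older continuous in $(x,t)$. By the Schauder
estimates, $u_i$ is a classical solution of
$$
\partial_tu_i-\sigma_i\Delta u_i+v_i\cdot\nabla u_i+u_i\,\dv v_i=0,\qquad
\partial_\nu u_i=0.
$$
If $\bar u_i=0$, then $u_i\equiv0$. Otherwise $u_i>0$ on $\overline\Omega$, by the strong
maximum principle and Hopf's lemma. Thus $u_i^\beta$ is as regular as $u_i$, and
repeated use of the Schauder estimates gives smoothness.

{\it Decay.} For $\bar u_i>0$ and $0\le y\le M$ we have
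$$
h_\beta(y)-h_\beta(\bar u_i)-h_\beta'(\bar u_i)(y-\bar u_i)\ge c(y-\bar u_i)^2,\qquad
|y^\beta-\bar u_i^\beta|\le C|y-\bar u_i|.
$$
The first inequality and Lemma \ref{L39} give
\begin{equation}\label{L2dec}
\|u(t)-\bar u\|_2^2\le CE(t)\le Ce^{-\lambda t}.
\end{equation}
Since $L$ annihilates constants, the second gives
$\|v\|_{2d}\le C\|u-\bar u\|_{2d}\le C\|u-\bar u\|_2^{1/d}$. By Lemma \ref{L22}(2),
$$
\|u(t)-\bar u\|_\infty\le C\|u(t-1)-\bar u\|_1+C\sup_{t-1<\tau<t}\|v(\tau)\|_{2d}.
$$
This proves \eqref{decay}, with a smaller $\lambda$.

{\it Uniqueness.} Let $u$ and $\tilde u$ be weak solutions with the same data, bounded
on every $Q_T$. By Lemma \ref{L22}(1) with $r=2$, their difference is an admissible
test function. Using Lemma \ref{L21}(1), we obtain on $(0,T)$
$$
\frac d{dt}\|u-\tilde u\|_2^2\le C\sum_i\|u_iv_i-\tilde u_i\tilde v_i\|_2^2
\le C_T\Big(\|u-\tilde u\|_2^2+\sum_j\|u_j^\beta-\tilde u_j^\beta\|_2^2\Big).
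$$
If $\beta\ge1$, then $y\mapsto y^\beta$ is locally Lipschitz on $[0,\infty)$, and
Gronwall's lemma gives $u=\tilde u$. If the data are bounded away from zero, both
solutions are bounded away from zero for small $t$ by \eqref{duh}. On the rest of
$[0,T]$ they are continuous and positive. So the same argument applies for all
$\beta>0$. \qed

\noindent{\bf Proof of Theorem \ref{T1}:}

Take $q>2$ from Lemma \ref{L33}. If \eqref{sub} holds, the bounded solution above has
all the required properties. Otherwise $d\ge3$, $q\le1+\frac d2<d$ and
$\beta\ge\frac2d$. The hypothesis then gives $\beta\ge1-\frac1d$; for $d=3$ this is
because $\frac2d=1-\frac1d$. Hence $(q-1)\beta>1-\frac1d$.

Denote the solutions of \eqref{app} by $(u^N,v^N,w^N)$. By Lemma \ref{L37}, the fluxes
$m_N(u_i^N)v_i^N$ are bounded in $L^r(Q_T)$ for some $r\in(1,2]$. Lemma \ref{L22}(1),
the Aubin--Lions lemma and a diagonal argument give a sequence $N\to\infty$ such that,
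for all $T$,
$$
u^N\to u\ \mbox{ in }L^r(Q_T)\mbox{ and a.e.},\qquad
\nabla u^N\rightharpoonup\nabla u\ \mbox{ in }L^r(Q_T).
$$
Then $m_N(u_i^N)\to u_i$ and $w_i^N\to u_i^\beta$ almost everywhere. As $w^N$ is bounded
in $L^q(Q_T)$ with $q>2$, we have $u_i^\beta\in L^q(Q_T)$ and $w_i^N\to u_i^\beta$ in
$L^2(Q_T)$. By Lemma \ref{L21}(1),
$$
Lw_j^N\to z_j:=L(u_j^\beta),\qquad v_i^N\to v_i:=\sum_ja_{ij}z_j\qquad
\mbox{in }L^2(0,T;H_0^1).
$$
The fluxes therefore converge to $u_iv_i$ in measure, and hence weakly in $L^r(Q_T)$.
So $(u,v)$ is a weak solution with the regularity \eqref{reg}. Inequality \eqref{ent}
follows from \eqref{E} and Fatou's lemma.

Let $d=3$, so that $\beta\ge\frac23$. By Lemma \ref{L310}, $u^N$ is uniformly bounded
for $t\ge T_1$. By Lemma \ref{L39}, it satisfies \eqref{L2dec} for these times. Both
bounds pass to the limit. The smoothness and decay arguments above now apply to $u$
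on $(T_1,\infty)$, and we can take $T_0=T_1+1$. \qed

\noindent{\bf Proof of Theorem \ref{T3}:}

In this proof all constants are independent of $\ep$. We drop the superscript $\ep$
and put $w_j=u_j^\beta$, $z_j=Lw_j$ and $D=1+\sum_j|z_j|_\ep^2$. By \eqref{ent},
\begin{equation}\label{D}
\|w(t)\|_1\le C,\qquad\int_0^TD\,dt\le C_T,\qquad|v_i|_\ep^2\le CD.
\end{equation}

We first split $w_j$ into a regular part and a small part. Let $(U,P)$ be given by
Lemma \ref{L21}(3) with $z=z_j$. Since $\nabla w_j=\ep\Delta z_j-z_j$,
$$
\nabla(w_j+P)=\Delta(\ep z_j+U).
$$
Testing with $U$ gives $\|\nabla U\|_2\le\ep\|\nabla z_j\|_2$. Set
$w_j'=\langle w_j\rangle-P$ and $w_j''=w_j-w_j'$. Then $\langle w_j''\rangle=0$, and
Lemma \ref{L21}(2),(3) yields
$$
\|w_j'\|_{H^1}\le CD^{1/2},\qquad
\|w_j''\|_2\le C\ep\|\nabla z_j\|_2\le C(\ep D)^{1/2}.
$$
In particular, $w$ is bounded in $L^2(Q_T)$.

Choose $l$ with $1-\frac1d<\frac1l<\min\{\beta,1\}$, and let $\frac1k=\frac1l-\frac12$.
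Then $H^1\subset L^k$, and $\|v_i\|_k\le C(D/\ep)^{1/2}$. Therefore
$$
\|w_iv_i\|_l\le\|w_i'\|_k\|v_i\|_2+\|w_i''\|_2\|v_i\|_k\le CD.
$$
Take $\theta=\frac1\beta$ if $\beta>1$, and take $\theta<1$ close to $1$ if
$\beta\le1$. In both cases
$$
\frac1{r_1}:=(1-\theta\beta)+\frac\theta l+\frac{1-\theta}2<1.
$$
Since $u_i|v_i|=u_i^{1-\theta\beta}(w_i|v_i|)^\theta|v_i|^{1-\theta}$, H\"older's
inequality and the conservation of mass give $\|u_iv_i\|_{r_1}\le CD^{(1+\theta)/2}$.
By \eqref{D}, the fluxes are bounded in $L^r(Q_T)$, where
$r=\min\{r_1,\frac2{1+\theta}\}\in(1,2)$.

By Lemma \ref{L22}(1) and the Aubin--Lions lemma, there is a sequence $\ep\to0$ along
which $u^\ep\to u$ in $L^r(Q_T)$ and almost everywhere, and
$\nabla u^\ep\rightharpoonup\nabla u$ in $L^r(Q_T)$, for all $T$. Then
$(u_j^\ep)^\beta\rightharpoonup u_j^\beta$ in $L^2(Q_T)$. The fields $z_j^\ep$ are
bounded in $L^2(Q_T)$, so $\ep\Delta z_j^\ep\to0$ in distributions. Hence
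$z_j^\ep\rightharpoonup-\nabla u_j^\beta$ and $v_i^\ep\rightharpoonup-\nabla p_i(u)$ in
$L^2(Q_T)$. By Egorov's theorem, $u^\ep\to u$ uniformly outside a set of arbitrarily
small measure, and we may take $u$ bounded off that set. This identifies the weak
$L^r$ limit of $u_i^\ep v_i^\ep$ as $-u_i\nabla p_i(u)$. We can now pass to the limit in
the weak formulation. \qed

\begin{thebibliography}{99}\small

\bibitem{BM} R. Ba\~nuelos, P. J. M\'endez-Hern\'andez, Space-time Brownian motion and
the Beurling--Ahlfors transform, Indiana Univ. Math. J. 52 (2003), 981--990.

\bibitem{BGHP} M. Bertsch, M. E. Gurtin, D. Hilhorst, L. A. Peletier, On interacting
populations that disperse to avoid crowding: preservation of segregation, J. Math.
Biol. 23 (1985), 1--13.

\bibitem{BT} S. N. Busenberg, C. C. Travis, Epidemic models with spatial spread due to
population migration, J. Math. Biol. 16 (1983), 181--198.

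\bibitem{CDF} J. A. Ca\~nizo, L. Desvillettes, K. Fellner, Improved duality estimates and
applications to reaction-diffusion equations, Comm. Partial Differential Equations 39
(2014), 1185--1204.

\bibitem{CDJ} L. Chen, E. S. Daus, A. J\"ungel, Rigorous mean-field limit and
cross-diffusion, Z. Angew. Math. Phys. 70 (2019), no. 122.

\bibitem{Ga} G. P. Galdi, An Introduction to the Mathematical Theory of the
Navier--Stokes Equations. Steady-State Problems, 2nd ed., Springer, 2011.

\bibitem{GMS} S. Geiss, S. Montgomery-Smith, E. Saksman, On singular integral and
martingale transforms, Trans. Amer. Math. Soc. 362 (2010), 553--575.

\bibitem{Gri} P. Grindrod, Models of individual aggregation or clustering in single and
multi-species communities, J. Math. Biol. 26 (1988), 651--660.

\bibitem{Gro} K. Gr\"oger, A $W^{1,p}$-estimate for solutions to mixed boundary value
problems for second order elliptic differential equations, Math. Ann. 283 (1989),
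679--687.

\bibitem{HJ} P. Hirvonen, A. J\"ungel, A nonlocal Busenberg--Travis cross-diffusion
system with nonlinear Brinkman law, arXiv:2605.27037 (2026).

\bibitem{Ho} D. Hoff, Global solutions of the Navier--Stokes equations for
multidimensional compressible flow with discontinuous initial data, J. Differential
Equations 120 (1995), 215--254.

\bibitem{JVZ} A. J\"ungel, M. Vetter, A. Zurek, A nonlocal regularization of a
generalized Busenberg--Travis cross-diffusion system and its local limit, preprint,
2024.

\bibitem{LSU} O. A. Ladyzhenskaya, V. A. Solonnikov, N. N. Ural'tseva, Linear and
Quasilinear Equations of Parabolic Type, Amer. Math. Soc., 1968.

\bibitem{Le} J. Leray, Sur le mouvement d'un liquide visqueux emplissant l'espace, Acta
Math. 63 (1934), 193--248.

\bibitem{Li} P.-L. Lions, Mathematical Topics in Fluid Mechanics, Vol. 2: Compressible
Models, Oxford University Press, 1998.

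\bibitem{Me} N. G. Meyers, An $L^p$-estimate for the gradient of solutions of second
order elliptic divergence equations, Ann. Scuola Norm. Sup. Pisa 17 (1963), 189--206.

\bibitem{PV} B. Perthame, N. Vauchelet, Incompressible limit of a mechanical model of
tumour growth with viscosity, Philos. Trans. Roy. Soc. A 373 (2015), 20140283.

\bibitem{VN} A. Volberg, F. Nazarov, Heating of the Ahlfors--Beurling operator, and
estimates of its norm, St. Petersburg Math. J. 15 (2004), 563--573.

\bibitem{Wi} M. Winkler, Aggregation vs. global diffusive behavior in the
higher-dimensional Keller--Segel model, J. Differential Equations 248 (2010),
2889--2905.

\end{thebibliography}
\end{document}
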